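# An intrinsic characterization of moment functionals beyond the compact case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Infusino, Kuhlmann, Kuna and Michalski characterized by a growth condition the functionals on a commutative real algebra that have a compactly supported representing measure. We remove the compactness assumption. A localized growth condition holds exactly when there is a representing Radon measure for which the algebra is dense in all polynomially weighted $L^2$-spaces. This measure is unique, and we give formulas for its support and for its mass on compact sets. On a countably generated algebra, the condition holds whenever the cube of each generator has a determinate moment sequence. The exponent three cannot be lowered. We also determine exactly how far the original growth bound can be relaxed on such algebras.

## 1. Introduction

Let $A$ be a unital commutative $\mathbb R$-algebra, with any number of generators. Its set $X(A)$ of characters is assumed non-empty and carries the topology of pointwise convergence. We view $a\in A$ as the function $\alpha\mapsto\alpha(a)$. A linear functional is *positive* if it is non-negative on squares. The letter $L$ always denotes a positive functional with $L(1)=1$.

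**Question 1.1.** Without assuming compactness, can one tell from the values of $L$ whether there is a Radon measure $\nu$ on $X(A)$ with $L(a)=\int a\,d\nu$ for all $a\in A$? When can $\nu$ and its support be recovered from $L$?

Such a measure *represents* $L$. Infusino, Kuhlmann, Kuna and Michalski [IKKM, Theorem 1.2] proved that there is one with compact support if and only if
$$\sup_{n\in\mathbb N}L(a^{2n})^{1/2n}<\infty\tag{1.1}$$
for all $a\in A$, and they identified the support.

We ask for this bound only after multiplication by an element close to $1$. Fix a generating set $G$ of $A$, for instance $G=A$. For a family $C=(C_a)_{a\in G}$ of positive numbers put
$$K_C:=\{\alpha\in X(A):|\alpha(a)|\le C_a\text{ for all }a\in G\},$$
$$\delta_L(C):=\sup_{F,n}\ \inf\big\{L((1-b)^2): b\in A,\ L(a^{2n}b^2)\le C_a^{2n}\text{ for all }a\in F\big\}.\tag{1.2}$$
Here $F$ runs through the finite subsets of $G$, and $n$ through $\mathbb N$. We call the elements $b$ in (1.2) *admissible* for $(F,n)$. Since $0$ is admissible, $\delta_L(C)\le1$. Under (1.1), the element $1$ is always admissible for a suitable $C$, so that $\delta_L(C)=0$.

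**Theorem 1.2.** *The functional $L$ has a representing Radon measure $\nu$ such that $A$ is dense in $L^2((1+a^2)\nu)$ for every $a\in A$ if and only if*
$$\inf_C\delta_L(C)=0.\tag{1.3}$$
*In this case $\nu$ is the only representing Radon measure, and*
$$\nu(K_C)=1-\delta_L(C)\quad\text{for every }C,\tag{1.4}$$
$$\operatorname{supp}\nu=\Big\{\alpha\in X(A):\alpha(a)\le\sup_{L(b^2)=1}L(ab^2)\text{ for all }a\in A\Big\}.\tag{1.5}$$

The compact case is exactly the case in which the infimum in (1.3) is attained. The next result replaces (1.1) by a hypothesis that allows arbitrarily fast growth. Determinacy is meant in the sense of Hamburger.

**Theorem 1.3.** *Suppose that for each $a\in G$ there is an integer $k\ge3$ such that $(L(a^{kn}))_{n\ge0}$ is determinate.*

1. *$L$ has a representing Radon measure if and only if (1.3) holds.*
2. *Condition (1.3) holds if $G$ is countable. More generally, it holds if all but countably many $a\in G$ satisfy (1.1).*

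*Determinacy for both $k=1$ and $k=2$ does not imply the existence of a representing measure, even for $A=\mathbb R[x,y]$ and $G=\{x,y\}$.*

In particular, on a countably generated algebra, uniqueness in all the one-dimensional problems $(L(a^n))_n$ implies existence and uniqueness for $L$. The limit of pure growth conditions is as follows.

**Theorem 1.4.** *For $w\colon\mathbb N\to[1,\infty)$ the following are equivalent.*

1. *Every $L$ on a countably generated algebra with $\sup_nL(a^{2n})^{1/2n}/w(n)<\infty$ for all $a$ has a representing Radon measure.*
2. *$\liminf_{n\to\infty}\log w(n)/\log n<\infty$.*

Atanasiu's refinements [A1, A2] of [IKKM] remain within the compact case. For non-compact supports and $A=\mathbb R[x_1,\dots,x_d]$, the closest results are three sufficient conditions:

- **(N)** Carleman's condition $\sum_nL(x_j^{2n})^{-1/2n}=\infty$ (Nussbaum [N]).
- **(CS)** Density of the polynomials in $L^4(\mu_j)$, where $\mu_j$ has moments $L(x_j^n)$ (Christensen and Schmüdgen, see [S, Proposition 1] and [M]).
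- **(M)** $L\big((1-(1+x_j^2)|q_l|^2)^2\big)\to0$ for some complex polynomials $q_l$ (Marshall [M]).

Each gives existence when imposed on $d-1$ variables, and uniqueness when imposed on all of them. The partial determinacy theorems in [PS, Section 5] assume determinacy of infinitely many sequences of mixed moments. Radon measures on larger algebras have been obtained from countable generation [GKM], from a Prokhorov condition on finite-dimensional solutions [IKKM2], and from nuclearity [IKKM3].

Theorem 1.2 is an equivalence on arbitrary algebras. It applies to functionals for which (N), (CS) and (M) fail in every variable (Example 4.4). Its density property strengthens Fuglede's ultradeterminacy [F], and (1.5) extends support results of [L, M, A1]. Theorem 1.3 is proved through (CS). The new step is that determinacy of the image of a measure under $t\mapsto t^3$ forces density of the polynomials in $L^4$. In Theorem 1.4 sufficiency reduces quickly to Carleman's condition, and the substance is necessity.

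Section 2 collects the tools. Section 3 proves the positive results. It ends with a softer criterion that characterizes all functionals with a representing Radon measure, but gives neither uniqueness nor the support. Section 4 contains the counterexamples.

## 2. Preliminaries

Let $H$ be the real Hilbert space obtained from $A$ and $\langle a,b\rangle:=L(ab)$ by factoring out null vectors and completing. We write $a$ also for its image in $H$. If $\nu$ represents $L$, then $H$ is the closure of $A$ in $L^2(\nu)$.

Each $K_C$ is compact, and each compact set $K$ lies in some $K_C$. By the Stone–Weierstrass theorem, $A$ is dense in $C(K)$ for the supremum norm $\|\cdot\|_K$. The sets $\{a>0\}$ form a basis of the topology of $X(A)$ [IKKM, Section 2]. We use the compact case in the following form.

**Theorem 2.1** ([IKKM, Theorem 1.2 and Corollary 4.4]). *Let $M$ be a positive functional and $\kappa>0$. If $M(a^{2n})\le\kappa C_a^{2n}$ for all $a\in G$ and $n\in\mathbb N$, then $M$ is represented by a Radon measure carried by $K_C$.*

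**Lemma 2.2.** *Let $M$ be a positive functional on $A$.*

1. *$M(a^{2k})\le M(1)^{1-k/n}M(a^{2n})^{k/n}$ for $1\le k\le n$.*
2. *$M(a_1^2\cdots a_m^2)\le\prod_jM(a_j^{2m})^{1/m}$ if $m$ is a power of two.*
3. *If $M(a^{2n})\le\kappa r^{2n}$ for all $n$, then $M(a^2b^2)\le r^2M(b^2)$ for all $b\in A$.*

*Proof.* Part 1 follows from Hamburger's theorem and Hölder's inequality. Part 2 is an iterated Cauchy–Schwarz inequality. Part 1 for $M(b^2\,\cdot)$, followed by Cauchy–Schwarz, gives
$$M(a^2b^2)\le M(b^2)^{1-1/n}\big(M(b^4)\,\kappa r^{4n}\big)^{1/2n}.$$
Letting $n\to\infty$ proves part 3. ∎

Let $\mu$ be a measure on $\mathbb R$ with finite moments. We need the following classical facts. For the first three see [Ak, Chapter 2].

- **(F1)** $\mu$ is determinate if and only if $\inf\{\int|p|^2d\mu:p\in\mathbb C[t],\ |p(i)|\ge1\}=0$.
- **(F2)** If $\mu$ is determinate, then $\mathbb R[t]$ is dense in $L^2((1+t^2)\mu)$.
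- **(F3)** If $\mu$ is indeterminate, its orthonormal polynomials satisfy $\sum_n|p_n(z)|^2\le\kappa_\varepsilon e^{\varepsilon|z|}$ on $\mathbb C$ for every $\varepsilon>0$.
- **(F4)** Carleman's condition implies determinacy, and density of $\mathbb R[t]$ in $L^s(\mu)$ for $1\le s<\infty$ [BC].
- **(F5)** A measure on $\mathbb R^d$ with determinate marginals is determinate [P].

## 3. Main results

We begin with Theorem 1.2, leaving (1.5) to Corollary 3.5. Condition (1.3) produces bounded vectors of the GNS representation, a familiar device in the operator approach to moment problems. Theorem 2.1 attaches a measure to each of them, and we show that these measures converge.

*Proof of Theorem 1.2.* **Step 1: weak limits.** Fix $C$. For each pair $i=(F,n)$ choose an admissible $b_i$ with $\|1-b_i\|^2\le\delta_L(C)+1/n$. Then $\|b_i\|\le3$. Lemma 2.2(1), applied to $L(b_i^2\,\cdot)$, gives
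$$\|a^kb_i\|\le3C_a^k\qquad(a\in F,\ k\le n).$$
By Lemma 2.2(2), the net $(ab_i)_i$ is eventually bounded for each monomial $a$ in the generators, hence for each $a\in A$. Along a universal subnet, all the weak limits $T(a):=\lim ab_i$ therefore exist. The map $T\colon A\to H$ is linear, and
$$\|1-T(1)\|^2\le\delta_L(C),\qquad\|T(a^k)\|\le3C_a^k\quad(a\in G,\ k\in\mathbb N).\tag{3.1}$$

Call two linear maps $S,S'\colon A\to H$ *compatible* if
$$\langle S(ac),S'(d)\rangle=\langle S(a),S'(cd)\rangle\qquad(a,c,d\in A).$$
Any two maps $a\mapsto ab$ and $a\mapsto ab'$ are compatible. Compatibility survives a pointwise weak limit in either map. So $T$ is compatible with $a\mapsto a$, with itself, and with the map obtained from any other family $C'$.

**Step 2: compactly supported pieces.** The functional $M(a):=\langle T(a),T(1)\rangle$ satisfies $M(a^2)=\|T(a)\|^2$. By (3.1) and Theorem 2.1, it is represented by a Radon measure $\rho$ on $K_C$. Thus $T$ extends to an isometry $L^2(\rho)\to H$.

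Put $g:=T^*1$. For $a,c\in A$ we have
$$\langle a,T(c)\rangle=\langle1,T(ac)\rangle=\int gac\,d\rho,$$
so $T^*a=ag$. Let $P:=TT^*$ be the orthogonal projection onto the range of $T$, and let $\nu_C:=g^2\rho$. Then
$$\langle Pa,c\rangle=\int ac\,d\nu_C,\qquad\|1-P1\|^2\le\|1-T(1)\|^2\le\delta_L(C).\tag{3.2}$$
If $g_l\in A$ tends to $g$ in $L^2(\rho)$, then $Pa=\lim T(ag_l)$. Hence any two projections constructed in this way, equal or not, are compatible as maps on $A$.

**Step 3: existence.** Assume (1.3) and choose $C^{(j)}$ with $\delta_j:=\delta_L(C^{(j)})\to0$. Let $P_j$ and $\nu_j$ be given by Step 2. Fix $j,k$, and put $S:=P_j-P_k$ and $K:=K_{C^{(j)}}\cup K_{C^{(k)}}$.

Since $S$ is compatible with itself, the functional $a\mapsto\langle Sa,S1\rangle$ takes the value $\|Sa\|^2$ at $a^2$. By (3.2), $\|Sa^n\|\le2\|a\|_K^n$. Lemma 2.2(3) gives $\|Sa\|\le\|a\|_K\|S1\|$, and so
$$\Big|\int a\,d(\nu_j-\nu_k)\Big|=|\langle Sa,1\rangle|\le\big(\delta_j^{1/2}+\delta_k^{1/2}\big)\|a\|_K.$$
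As $A$ is dense in $C(K)$, the sequence $(\nu_j)$ is Cauchy in total variation. Its limit $\nu$ is a Radon measure.

We have $\int a^2d\nu_j=\|P_ja\|^2\le L(a^2)$, and hence $\int a^2d\nu\le L(a^2)$. Truncating $a$ at $\pm R$ therefore changes its integral against any of these measures by at most $L(a^2)/R$. It follows that
$$\int a\,d\nu=\lim_j\int a\,d\nu_j=\lim_j\langle a,P_j1\rangle=L(a).$$

**Step 4: density and uniqueness.** Still assuming (1.3), let $\nu$ be *any* representing Radon measure. Fix $C$, take $T$ from Step 1, and put $v:=T(1)\in L^2(\nu)$. Testing $ab_i$ against $L^2$-functions that vanish off a compact set shows that $T(a)=av$.

By (3.1), the Radon measure $v^2\nu$ vanishes on each open set $\{|a|>C_a\}$ with $a\in G$, and thus on their union. So $v=0$ almost everywhere off $K_C$, and
$$1-\nu(K_C)\le\nu(\{v=0\})\le\|1-v\|^2\le\delta_L(C).\tag{3.3}$$

Let $f\in L^2((1+a^2)\nu)$ be orthogonal to $A$. For $c\in A$, with inner products taken in $L^2(\nu)$,
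$$0=\langle f,cb_i\rangle+\langle af,acb_i\rangle\longrightarrow\int c\,fv(1+a^2)\,d\nu.$$
The finite signed Radon measure $fv(1+a^2)\nu$ is carried by $K_C$ and annihilates $A$, so it is zero. By (3.3), $\nu(\{f\ne0\})\le\delta_L(C)$. Since $C$ was arbitrary, $f=0$. This proves the density property.

If $\nu'$ also represents $L$, apply this to $(\nu+\nu')/2$. Approximating indicator functions by elements of $A$ gives $\nu=\nu'$.

**Step 5: the converse.** Let $\nu$ be a representing Radon measure with the density property. Fix $C,F,n$ and $0<\theta<1$, and put $s:=\sum_{a\in F}a^{2n}$. Every $b\in A$ close enough to $\theta\mathbf 1_{K_C}$ in $L^2((1+s^2)\nu)$ is admissible for $(F,n)$. Letting $\theta\to1$ gives $\delta_L(C)\le1-\nu(K_C)$. Inner regularity now yields (1.3), and (3.3) yields (1.4). ∎

### 3.1. The density condition

The next proposition is a quantitative form of the criterion (CS), from which the use of $L^4$ is taken.

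**Proposition 3.1.** *Suppose that for each $a\in G$ there is a measure $\mu_a$ with moments $L(a^n)$ such that $\mathbb R[t]$ is dense in $L^4(\mu_a)$. Then*
$$\delta_L(C)\le\sum_{a\in G}\mu_a(\{|t|>C_a\}),\tag{3.4}$$
*and conclusions 1 and 2 of Theorem 1.3 hold.*

*Proof.* Fix $a\in G$. Choose polynomials $p_{a,l}$ tending in $L^4(\mu_a)$ to the indicator $\chi$ of $[-C_a,C_a]$. For any polynomial $p$ and any $c\in A$,
$$\|p(a)c\|^2\le L(c^4)^{1/2}\|p\|_{L^4(\mu_a)}^2.$$
Hence $E_ac:=\lim_lp_{a,l}(a)c$ exists in $H$. Since $p_{a,l}^2-p_{a,l}\to0$ in $L^2(\mu_a)$,
$$\langle E_ac,E_ad\rangle=\lim_lL(p_{a,l}(a)cd)=\langle E_ac,d\rangle=\langle E_a1,cd\rangle.$$
So $E_a$ extends to an orthogonal projection of $H$. The functional $M(c):=\langle E_a1,c\rangle$ satisfies $M(c^2)=\|E_ac\|^2$ and $M(a^{2k})=\int\chi t^{2k}d\mu_a\le C_a^{2k}$. With Lemma 2.2(3) we obtain
$$\|E_a(ac)\|\le C_a\|E_ac\|,\qquad\|1-E_a1\|^2=\mu_a(\{|t|>C_a\}).$$

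Fix $F=\{a_1,\dots,a_m\}$ and $n$. Write $E_j:=E_{a_j}$, $\Pi:=E_m\cdots E_1$ and $b_j:=\prod_{r\le j}p_{a_r,l_r}(a_r)$, with $b_0=1$. Let first $l_m$, then $l_{m-1}$, and so on, tend to infinity. For each $c\in A$, the iterated limit of $cb_m$ is $\Pi c$.

After the limits in $l_m,\dots,l_j$, the vector $a_j^nb_m$ has become $E_m\cdots E_j(a_j^nb_{j-1})$. Its norm is at most $C_{a_j}^n\|b_{j-1}\|$. The remaining limits give $\|\Pi a_j^n\|\le C_{a_j}^n$. Thus for $0<\theta<1$ there are admissible elements $\theta b_m$ arbitrarily close to $\theta\Pi1$.

Every orthogonal projection $E$ satisfies $\|1-Eu\|^2\le\|1-E1\|^2+\|1-u\|^2$. Hence $\|1-\Pi1\|^2\le\sum_j\|1-E_j1\|^2$, which proves (3.4).

If $a$ satisfies (1.1), then $\mu_a$ has compact support, so its term in (3.4) can be made zero. The sum of countably many other terms can be made arbitrarily small. This proves conclusion 2.

For conclusion 1, sufficiency is Theorem 1.2. Conversely, let $\nu$ represent $L$. For finite $F\subseteq G$, let $L_F$ be the restriction of $L$ to the subalgebra generated by $F$. It satisfies (1.3) by conclusion 2, and it is represented by the image of $\nu$ under restriction of characters. By (1.4),
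$$\delta_L(C)\le\sup_F\delta_{L_F}(C|_F)\le1-\nu(K_C).$$
Inner regularity gives (1.3). ∎

### 3.2. The determinacy condition

We need a polynomial substitute for $|P(t^k)|^{1/2}$. For $k=3$ we obtain it by discretizing a logarithmic potential. Discretization is a standard method, but here the error must be independent of the degree. Put
$$\sigma(r):=\tfrac1\pi\arctan r^{3/2}\qquad(r\ge0).$$

**Lemma 3.2.** *There is an absolute constant $\kappa_0$ with the following property. For every finite sum $\Phi(s)=\sum_j\sigma(s/r_j)$ with $r_j>0$, there is a polynomial $R$ with only positive zeros such that $R(0)=1$ and*
$$\log|R(t)|\le\int_0^\infty\log|1-t/s|\,d\Phi(s)+\kappa_0\qquad(t\in\mathbb R).$$

*Proof.* We may assume the sum is non-empty. Define $s_m$ by $\Phi(s_m)=m$ for the integers $0\le m<\Phi(\infty)$, and put $R(t):=\prod_{m\ge1}(1-t/s_m)$.

For $t\le0$ the integrand is non-negative and non-increasing in $s$. Its value at $s_m$ is at most its $d\Phi$-integral over $[s_{m-1},s_m]$, which proves the estimate.

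For $t>0$ we may rescale to $t=1$ and assume $R(1)\ne0$. Let $\beta:=\lfloor\Phi\rfloor-\Phi$, so that $-1<\beta\le0$. Integrating by parts, the quantity to be bounded above is
$$\int_0^\infty\log|1-1/s|\,d\beta(s)=\mathrm{p.v.}\int_0^\infty\frac{\beta(s)}{s(1-s)}\,ds.$$
There are no boundary terms, because $\beta$ is bounded, is $O(s^{3/2})$ at $0$, and is smooth near $1$.

The interval $(0,\frac12)$ contributes at most $0$, and $(\frac32,\infty)$ at most $\log3$. On $J:=[\frac12,\frac32]$ write $\frac1{s(1-s)}=\frac1s+\frac1{1-s}$. The first term contributes at most $0$. It remains to bound from above
$$\int_0^{1/2}\frac{\beta(1-r)-\beta(1+r)}r\,dr.\tag{3.5}$$

Since $r\sigma''(r)/\sigma'(r)=\frac12-\frac{3r^3}{1+r^3}$, we have $|\Phi''|\le5\Phi'$ on $J$. With $Y:=\Phi'(1)$, this gives $Y/13\le\Phi'\le13Y$ on $J$. Put $\eta:=\min(\frac12,\frac1Y)$. The numerator in (3.5) is at most $\Phi(1+r)-\Phi(1-r)\le26Yr$. So $(0,\eta)$ contributes at most $26$.

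If $\eta<\frac12$, let $B$ be a primitive of $\lfloor y\rfloor-y+\frac12$. It is periodic, hence bounded. For $[u,u']\subseteq J$,
$$\int_u^{u'}\big(\beta+\tfrac12\big)\,ds=\Big[\frac{B(\Phi)}{\Phi'}\Big]_u^{u'}+\int_u^{u'}\frac{B(\Phi)\Phi''}{\Phi'^2}\,ds=O(1/Y),$$
with an absolute constant. Replacing $\beta$ by $\beta+\frac12$ does not change (3.5). By the second mean value theorem, $(\eta,\frac12)$ contributes $O(1/(\eta Y))=O(1)$. ∎

**Lemma 3.3.** *There is an absolute constant $\kappa_1$ with the following property. If $k\ge3$ and $P$ is a real-rooted polynomial with $P(0)=1$, then there is a real-rooted polynomial $Q$ with $Q(0)=1$ and*
$$Q(t)^2\le\kappa_1|P(t^k)|\qquad(t\in\mathbb R).$$

*Proof.* Write $P(s)=\prod_j(1-s/s_j)$. For $k\ge4$ and $u\ge0$ we have $(1-u^2)^2\le|1-u^4|\le|1-u^k|$. So $Q(t)=\prod_j(1-t^2/|s_j|^{2/k})$ works.

Let $k=3$ and write $s_j=t_j^3$ with $t_j$ real. Define
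$$\varphi(u):=\log|1-u^{3/2}|\quad(u\ge0),\qquad\varphi(u):=\tfrac12\log(1+|u|^3)\quad(u\le0).$$
Then $2\varphi(u)\le\log|1-u^3|$ on $\mathbb R$. We claim that
$$\varphi(u)=\log|1-u|+\int_0^\infty\log|1+u/r|\,d\sigma(r).\tag{3.6}$$

The function
$$f(z):=\frac{1-z^{3/2}}{1-z}=\sqrt z+\frac1{1+\sqrt z}$$
has positive real part on the closed upper half-plane. Both $\log f(z)$ and $\int\log(1+z/r)\,d\sigma(r)$ are continuous there, holomorphic inside, and zero at $0$. Their imaginary parts are bounded and have the same boundary values, namely $0$ at $x\ge0$ and $\arctan|x|^{3/2}$ at $x<0$. So the two functions coincide. Taking real parts gives (3.6).

Put $\Phi_\pm(s):=\sum_{\pm t_j>0}\sigma(s/|t_j|)$. By (3.6),
$$\sum_j\varphi(t/t_j)=\sum_j\log|1-t/t_j|+\int\log|1-t/s|\,d\Phi_-(s)+\int\log|1+t/s|\,d\Phi_+(s).$$
Take $R_\pm$ from Lemma 3.2 and set $Q(t):=R_-(t)R_+(-t)\prod_j(1-t/t_j)$. Then
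$$2\log|Q(t)|\le2\sum_j\varphi(t/t_j)+4\kappa_0\le\log|P(t^3)|+4\kappa_0.\qquad∎$$

**Proposition 3.4.** *Let $\mu$ be a measure on $\mathbb R$ with finite moments. If its image $\mu_k$ under $t\mapsto t^k$ is determinate for some integer $k\ge3$, then $\mathbb R[t]$ is dense in $L^4(\mu)$.*

*Proof.* By (F2), the polynomials are dense in $L^2(s^2\mu_k)$. Choose polynomials $p_l\to1/s$ in this space and put $P_l:=1-sp_l$. Then $P_l(0)=1$ and $\int_{s\ne0}P_l^2\,d\mu_k\to0$.

Replacing a factor $1-\zeta s$ by $1-(\operatorname{Re}\zeta)s$ does not increase its modulus on $\mathbb R$. So we may take each $P_l$ real-rooted. Lemma 3.3 gives real-rooted $Q_l$ with $Q_l(0)=1$ and $\int_{t\ne0}Q_l^4\,d\mu\to0$.

Let a real $g\in L^{4/3}(\mu)$ annihilate the polynomials, and put $\Gamma(z):=\int g(t)(t-z)^{-1}d\mu(t)$. For every polynomial $p$, the quotient $(p(t)-p(z))/(t-z)$ is a polynomial in $t$. Hence
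$$p(z)\Gamma(z)=\int\frac{p(t)g(t)}{t-z}\,d\mu(t).$$
Take $p=tQ_l$ and $z=iy$ with $y>0$. Since $|Q_l(iy)|\ge1$, Hölder's inequality gives
$$y|\Gamma(iy)|\le\|g\|_{4/3}\Big(\int_{t\ne0}Q_l^4\,d\mu\Big)^{1/4}\longrightarrow0.$$
So $\Gamma$ vanishes on the upper half-plane, and $g=0$ by Stieltjes inversion. ∎

*Proof of Theorem 1.3.* For $a\in G$, Hamburger's theorem gives a measure $\mu_a$ with moments $L(a^n)$. Its image under $t\mapsto t^k$ has moments $L(a^{kn})$. Now apply Propositions 3.4 and 3.1. The last assertion of the theorem is Proposition 4.1. ∎

### 3.3. Localization of the support

**Corollary 3.5.** *Assume (1.3). Then (1.5) holds. Moreover, $a\ge0$ on $\operatorname{supp}\nu$ if and only if $L(ab^2)\ge0$ for all $b\in A$.*

*Proof.* Indicator functions can be approximated by $A$ in $L^2((1+a^2)\nu)$. Therefore
$$\sup_{L(b^2)=1}L(ab^2)=\operatorname{ess\,sup}a=\sup_{\operatorname{supp}\nu}a.$$
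This gives one inclusion in (1.5) and, applied to $-a$, the second assertion. If $\alpha\notin\operatorname{supp}\nu$, some basic open set $\{a>0\}$ contains $\alpha$ and misses the support. For this $a$, the inequality in (1.5) fails. ∎

For $G=A$, every non-empty compact set $K$ is of the form $K_C$. Indeed, take $C_a=\|a\|_K$ when this is positive and $C_a=1$ otherwise, and use [IKKM, Proposition 2.3]. So (1.4) computes the mass of every compact set, including singletons.

### 3.4. Indeterminate functionals

Condition (1.3) forces uniqueness. The following more elementary variant covers every representing Radon measure.

**Proposition 3.6.** *$L$ has a representing Radon measure if and only if there are numbers $C_{j,a}>0$, for $j\in\mathbb N$ and $a\in A$, with the following property. For each finite $F\subseteq A$ and each $n$ there are $b_0=0,b_1,\dots,b_n\in A$ such that, for $a\in F$ and $1\le j,k\le n$,*
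$$L((1-b_j)^2)\le1/j,\qquad L(b_{j-1}a^2)\le L(b_ja^2),\qquad L(b_ja^{2k})\le C_{j,a}^{2k}.$$

*Proof.* Assume the condition. Let $v_j$ be the weak limit of $b_j$ along a universal subnet of the pairs $(F,n)$. Then $v_j\to1$ in $H$. Each functional $\langle v_j-v_{j-1},\cdot\rangle$ is positive and is at most $C_{j,a}^{2k}$ at $a^{2k}$. By Theorem 2.1 it has a representing Radon measure $\rho_j$. The sum $\nu:=\sum_j\rho_j$ satisfies $\int a^2d\nu=\lim_j\langle v_j,a^2\rangle=L(a^2)$. It is therefore finite and Radon, and it represents $L$ because the squares span $A$.

Conversely, let $\nu$ represent $L$. Choose increasing compact sets $K_j$ with $\nu(K_j)>1-1/j$, and put $C_{j,a}:=1+\|a\|_{K_j}$. Given $(F,n)$, set $f_0:=0$ and $f_j:=\mathbf 1_{K_j}+j\varepsilon$. For small $\varepsilon>0$ the three inequalities hold strictly with $f_j$ in place of $b_j$ and $\int\cdot\,d\nu$ in place of $L$. The only exception is the second one when $L(a^2)=0$, and then it holds for any choice of the $b_j$. Now take $b_j\in A$ close to the orthogonal projection of $f_j$ onto $H$. ∎

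## 4. Optimality aspects

We use Euler's expansion
$$\mathcal E(z):=\prod_{j\ge0}(1-z/4^j)=\sum_{r\ge0}e_rz^r,\qquad e_r=\frac{(-1)^r4^{-r(r-1)/2}}{\prod_{j=1}^r(1-4^{-j})},$$
in which $|e_r|\le2\cdot4^{-r(r-1)/2}$. The partial products $P_N(t):=\prod_{0\le j<N}(1-t/4^j)$ satisfy $|P_N(i)|\ge1$ and $P_N(-1)\ge1$. Moreover,
$$P_N(4^m)=0\quad(0\le m<N),\qquad P_N(4^m)^2\le4^{m^2+m}\quad(m\ge N).\tag{4.1}$$

### 4.1. The exponent three

Examples separating the multivariate notions of determinacy go back to [S, BT]. Here we need the squares of both coordinates to be determinate as well.

**Proposition 4.1.** *There is an $L$ on $\mathbb R[x,y]$ without a representing measure such that $(L(a^n))_n$ is determinate for each $a\in\{x,y,x^2,y^2\}$.*

*Proof.* Consider the entire function
$$\Psi(z,w):=(z-1)(z-4)(w-1)(w-4)\,\mathcal E(zw/4^4)=\sum_{m,n\ge0}\tau_{mn}z^mw^n.$$
It vanishes at $(4^j,4^l)$ for all integers $j,l\ge0$, because $j\le1$, or $l\le1$, or $j+l\ge4$.

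We have $\tau_{00}=16$, and $\tau_{mn}=0$ unless $|m-n|\le2$. Write $h:=\max(m,n)$. Only the coefficients $e_r4^{-4r}$ with $h-2\le r\le h$ enter $\tau_{mn}$. So, for some constant $\kappa$,
$$\tau_{mn}^2\le\kappa\,4^{-h^2-3h}.$$

Let $Z$ be the set of points $(\pm2^m,\pm2^n)$ with $m,n\ge0$ and $|m-n|\le2$. Let the signed measure $\tau$ give mass $\tau_{mn}$ to each such point. It annihilates $\mathbb R[x,y]$: monomials odd in a variable integrate to zero by symmetry, and $\int x^{2j}y^{2l}d\tau=4\Psi(4^j,4^l)=0$.

Put $\xi_0:=(1,1)$. Let $\rho$ give mass $4^{-h^2-2h}$ to each point of $Z\setminus\{\xi_0\}$. Then $\sum_{\xi\ne\xi_0}\tau(\xi)^2/\rho(\xi)<\infty$. Since $16p(\xi_0)=-\sum_{\xi\ne\xi_0}\tau(\xi)p(\xi)$, Cauchy–Schwarz gives $\lambda>0$ with
$$2\lambda\,p(\xi_0)^2\le\int p^2d\rho\qquad(p\in\mathbb R[x,y]).$$
Hence $L_0(p):=\int p\,d\rho-\lambda p(\xi_0)$ is positive and $L_0(1)>0$. Put $L:=L_0/L_0(1)$.

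By (4.1),
$$L_0\big(P_N(x^2)^2\big)\le\int P_N(x^2)^2d\rho\le20\sum_{m\ge N}4^{-m}\longrightarrow0,$$
and the same holds for $y$. Apply (F1) with $P_N(t)$ and with $P_N(t^2)$. It shows that $x^2,y^2,x,y$ have determinate moment sequences, both for $L$ and for $\rho$.

By (F5), $\rho$ is determinate. If $\nu$ represented $L_0$, then $\nu+\lambda\delta_{\xi_0}$ would have the moments of $\rho$ and so would equal $\rho$. This contradicts $\rho(\{\xi_0\})=0$. ∎

### 4.2. Rates of growth

Separating a non-negative polynomial from the sums of squares is the classical way to obtain a positive functional without a measure [BCJ]. We do this in an $L^1$-norm, which controls the growth of the functional.

**Proposition 4.2.** *There is an $L$ on $\mathbb R[x,y]$ without a representing measure such that $L(a^{2n})^{1/2n}=O(n^{2\deg a})$ for every $a\ne0$.*

*Proof.* The probability measure $\mu:=\frac14e^{-\sqrt{|t|}}dt$ is indeterminate by Krein's criterion, and $\int|t|^nd\mu=(2n+1)!$. Put $\omega:=\mu\otimes\mu$. Motzkin's polynomial $f=x^4y^2+x^2y^4-3x^2y^2+1$ is non-negative but is not a sum of squares. We claim that it is not an $L^1(\omega)$-limit of sums of squares either.

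Let $\mathcal H$ be the closure of $\mathbb R[x,y]$ in $L^2(\omega)$. By (F3), its elements extend to entire functions with
$$|u(z_1,z_2)|\le\kappa_\varepsilon e^{\varepsilon(|z_1|+|z_2|)}\|u\|\qquad(\varepsilon>0).$$
Let $k_\xi\in\mathcal H$ represent evaluation at $\xi\in\mathbb R^2$. A sum of squares $s=\sum q_j^2$ satisfies $s(\xi)=\langle B_sk_\xi,k_\xi\rangle$, where $B_s:=\sum\langle\cdot,q_j\rangle q_j$ is a positive operator of norm at most $\int s\,d\omega$.

Suppose that sums of squares $s_l$ tend to $f$ in $L^1(\omega)$. Along a subsequence, $s_l\to f$ almost everywhere and $B_{s_l}\to B\ge0$ in the weak operator topology. Let $(u_j)$ be the image of an orthonormal basis under $B^{1/2}$. Then $f=\sum_ju_j^2$ almost everywhere, so $u_j^2\le f$ on $\mathbb R^2$.

By Phragmén–Lindelöf, an entire function of exponential type zero that is $O(1+t^2)$ on $\mathbb R$ is a polynomial of degree at most two. Applied in each variable, this shows that $u_j$ is a polynomial of degree at most two in each variable. The partial sums of $\sum_ju_j^2$ thus converge to $f$ in a finite-dimensional space. The cone of sums of squares of bounded degree is closed, so $f$ is a sum of squares. This contradiction proves the claim.

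By Hahn–Banach there is $g\in L^\infty(\omega)$ such that $a\mapsto\int ag\,d\omega$ is non-negative on squares and negative at $f$. This functional has no representing measure. Its value at $1$ is positive by Cauchy–Schwarz, so it can be normalized. The growth bound follows from the moments of $\mu$. ∎

*Proof of Theorem 1.4.* If statement 2 fails, then $w(n)$ eventually exceeds every power of $n$. Proposition 4.2 then contradicts statement 1.

If statement 2 holds, choose $N\in\mathbb N$ with $w(n)\le n^N$ for infinitely many $n$. Fix $a$ and put $r_n:=L(a^{2n})^{1/2n}$, a non-decreasing sequence. The hypothesis for $a^N$ gives $r_{nN}^N=O(w(n))$, so $\liminf r_n/n<\infty$. If $\sum1/r_n$ converged, monotonicity would force $n/r_n\to0$. So every $a$ satisfies Carleman's condition, and (F4) and Theorem 1.3 apply. ∎

### 4.3. Examples

**Example 4.3** (Theorem 1.3 allows arbitrarily fast growth). Let $2\le t_1<t_2<\cdots$ tend to infinity, and put $\mu:=\sum_{m\ge1}t_m^{-m^2}\delta_{t_m}$. For $a\in\mathbb R[t]$ set
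$$p_N(u):=\prod_{j<N}\frac{u-a(t_j)}{i-a(t_j)}.$$
Then $p_N(i)=1$ and $|p_N(u)|^2\le(1+u^2)^N$ on $\mathbb R$. Hence
$$\int|p_N(a)|^2d\mu\le\sum_{m\ge N}(1+a(t_m)^2)^m\,t_m^{-m^2}\longrightarrow0.$$
By (F1), every $a$ has a determinate moment sequence. Yet $\int t^{2n}d\mu\ge t_m$ whenever $m^2<2n$, so the even moments can be made to exceed any prescribed sequence.

This example also shows that the countability assumption in Theorem 1.3(2) is needed. Normalize $\mu$ and take the product functional on a polynomial algebra in uncountably many variables. By (F5), a representing Radon measure would have powers of $\mu$ as its finite-dimensional marginals. For any $C$, infinitely many $C_a$ lie below a common bound. So every $K_C$ would be a null set, which is impossible.

**Example 4.4** (Theorem 1.2 applies where (N), (CS) and (M) fail). Let $\mu$ be the normalization of $\sum_{m\ge0}4^{-3m^2/2}\delta_{4^m}$, and let $L$ be integration against $\mu\otimes\mu$ on $\mathbb R[x,y]$. By (4.1) and (F1), each measure $(1+t^2)^D\mu$ with $D\in\mathbb N$ is determinate. By (F2) and taking tensor products, $\mu\otimes\mu$ has the density property of Theorem 1.2. So (1.3) holds.

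The signed measure $\tau:=\sum_me_m\delta_{4^m}$ annihilates the polynomials, since $\mathcal E(4^n)=0$. For every polynomial $p$, the density of $p\tau$ lies in $L^{4/3}(\mu)$, because $|e_m|^{4/3}4^{m^2/2}=4^{-m^2/6+O(m)}$. Thus (CS) fails in both variables, and so does (N) by (F4).

Suppose (M) held for one variable. Setting the other variable equal to $1$ gives $q_l\in\mathbb C[t]$ with $(1+t^2)|q_l|^2\to1$ in $L^2(\mu)$. A subsequence converges weakly in $L^4(\mu)$ to some $q$, and $|q(t)|^2=(1+t^2)^{-1}$ at every atom. The measure $q\tau$ then annihilates the polynomials. Testing it against $P_N(t)/(1-t)$ gives
$$|q(1)|\prod_{j=1}^{N-1}(1-4^{-j})\le2\sum_{m\ge N}4^{-m},$$
which is false for large $N$.
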